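# A short proof that blocks covered by inertial blocks are inertial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puig proved that a block of a normal subgroup which is covered by an inertial block is itself inertial, and he determined its source algebra. We prove this theorem without induction and without a case distinction. We show that a block is inertial exactly when its source algebra is the tensor product of a primitive Dade algebra and an algebra on whose simple modules the defect group acts trivially. This property descends to normal subgroups by a Krull–Schmidt argument.

## 1. Introduction

Let $\mathcal O$ be a complete discrete valuation ring of characteristic $0$ with algebraically closed residue field $k$ of characteristic $p$. Groups are finite. Algebras and modules are finitely generated over $\mathcal O$, and $\otimes$ means $\otimes_{\mathcal O}$. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$.

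A *cap* for a $p$-group $Q$ is an indecomposable endopermutation $\mathcal OQ$-lattice $W$ with vertex $Q$. The algebras $\operatorname{End}(W)=\operatorname{End}_{\mathcal O}(W)$ are the primitive Dade $Q$-algebras. The rank of $W$ is prime to $p$, so exactly one twist of $W$ by a linear character has determinant $1$. We call that twist the *normalisation* of $W$.

Consider a block of a group $H$ with defect pointed group $Q_\delta$ and source idempotent $j\in\delta$. Its inertial quotient $F=N_H(Q_\delta)/QC_H(Q)$ is a $p'$-group. The corresponding block of $N_H(Q_\delta)$ has source algebra
$$\Lambda_j=\mathcal O_\alpha(Q\rtimes F),$$
a twisted group algebra whose cocycle $\alpha$ is inflated from $F$ [Th, §45]. The block is *inertial* [P4, 2.16] if
$$j\mathcal OHj\cong \operatorname{End}(W)\otimes\Lambda_j$$
as interior $Q$-algebras for some cap $W$. This is the source algebra form of a basic Morita equivalence with the Brauer correspondent.

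**Theorem** (Puig [P4, Theorem 3.13]). *Let $H\trianglelefteq G$. Let $b$ be an inertial block of $G$ with defect group $P$, source idempotent $i$ and source algebra $i\mathcal OGi\cong\operatorname{End}(V)\otimes\Lambda_i$, where $V$ is a cap. Then every block of $H$ covered by $b$ is inertial.*

*More precisely, put $Q=P\cap H$. Let $W_0$ be an indecomposable summand of $\operatorname{Res}^P_QV$ with vertex $Q$, and let $W$ be its normalisation. Some block covered by $b$ has a source idempotent $j\in(\mathcal OH)^Q$ such that*

$(*)$ *the $(\mathcal OQ,\mathcal OG)$-bimodules $i\mathcal OG$ and $j\mathcal OG$ have a nonzero direct summand in common, up to isomorphism.*

*For every such $j$ there is an isomorphism of interior $Q$-algebras*
$$j\mathcal OHj\cong\operatorname{End}(W)\otimes\Lambda_j .$$

Condition $(*)$ expresses the compatibility of local points arranged in [P4, 3.3–3.4]. The Dade $Q$-algebra $\operatorname{End}(W)$ is the one called $S_\chi$ there, with the determinant-one interior structure of [P4, 2.14]. The appendix, which the proof does not use, shows that this normalisation cannot be omitted when $p=2$.

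### Previous work

Puig's proof is an induction on $|G/H|$ that ends in five separate cases. It uses fusions in source algebras, strict semicoverings, a commutator pairing on $k^\times$-groups, automorphisms of source algebras and crossed products. I know of no other proof of the general theorem, and current work such as [ZZ1] still quotes it from [P4].

Later results concern mainly the opposite direction. Zhou [Z] showed that, when $p\nmid|G:H|$, a covering block is inertial if and only if the covered block is. Coconeţ, Marcus and Todea [CMT] reproved the passage from $H$ to $G$ in that case. Zhang and Zhou [ZZ2] treat further extensions with abelian defect groups.

### What is new

Call an interior $Q$-algebra *residually trivial* if $Q$ acts trivially on all its simple modules. For example, $\Lambda_j$ is residually trivial. The proof has two independent parts.

* **Descent** (Proposition 3). If the source algebra of $b$ is $\operatorname{End}(V)$ tensored with a residually trivial algebra, then the source algebra of a covered block has the same form.
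* **Recognition** (Proposition 4). In any such factorisation of a source algebra, with a normalised cap, the second factor is $\Lambda_j$.

Neither part uses the structure of $G/H$ or compares the two inertial quotients. The argument also proves more: in the Theorem, $\Lambda_i$ may be replaced by any interior $P$-algebra on whose simple modules $P\cap H$ acts trivially. Thus $b$ itself need not be inertial.

We use no result of [P4]. The inputs are textbook facts and Dade's extension theorem for endopermutation modules, which Puig also uses [P4, 3.10.2].

Some of the ideas are borrowed. Cancelling a Dade algebra against its opposite, and Lemma 1(a), come from Puig [P2]. Relative separability is used to prove surjectivity as in treatments of nilpotent blocks (see [L]). The count of trivial summands is modelled on Okuyama's observation on simple trivial source modules [O]. Puig and Zhou [PZ] also recognise source algebras from simple modules, under different hypotheses.

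## 2. Standard facts

For an interior $Q$-algebra $D$, let $\operatorname{Br}_Q:D^Q\to D(Q)$ be the Brauer homomorphism. The algebra $D$ is *primitive* if $D^Q$ is a local ring. A primitive idempotent of $D^Q$ is *local* if $\operatorname{Br}_Q$ does not kill it.

**(F1) Caps** ([D]; [Th, §§28–29]). Let $W$ be a cap for $Q$ and $S=\operatorname{End}(W)$. Then $S(Q)\cong k$. Hence $S=\mathcal O1\oplus S_0$, where the trace-zero part $S_0$ is a direct sum of modules $\mathcal O[Q/R]$ with $R<Q$. The dual $W^*$ is a cap. The reduction $\overline W=k\otimes W$ is indecomposable with vertex $Q$, and it determines $W$ up to a linear character. The restriction of $W$ to a subgroup $R$ has, up to isomorphism, exactly one indecomposable summand with vertex $R$, and this summand is a cap.

**(F2) Dade's extension theorem** ([P1]; [P3, Theorem 9.21]). If a $p'$-group $F$ acts on $Q$, then every $F$-stable cap extends to an $\mathcal O(Q\rtimes F)$-lattice. The references express this as the splitting of the associated central $k^\times$-extension, which is the obstruction to extending.

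**(F3) Covering** ([N, Chapter 9]). Let $H\trianglelefteq G$, and let $b$ be a block of $G$ with defect group $P$. The blocks of $H$ covered by $b$ form one $G$-orbit, and one of them has defect group $P\cap H$. Each simple module in these blocks is a summand of the restriction of a simple module in $b$.

**(F4) Defect pointed groups** ([Th, §18]). Let $i\in(\mathcal OGb)^P$ be a source idempotent. Let $Q$ be a $p$-subgroup and $f\in(\mathcal OGb)^Q$ a local primitive idempotent. Then there is $g\in G$ such that ${}^gQ\le P$ and $({}^gf)\mathcal OG\mid i\mathcal OG$ as $(\mathcal O\,{}^gQ,\mathcal OG)$-bimodules.

**(F5) Source algebras** ([L, §6.4 and Theorem 6.15.1]; [Th, Theorem 44.3]). Let $B=j\mathcal OHj$ be a source algebra of any block with defect group $Q$.

* (a) The functor $N\mapsto jN$ is a Morita equivalence from the block to $B$.
* (b) A surjection of $B$-modules that splits over $\mathcal OQ$ splits over $B$.
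* (c) $\Lambda_j$ is a unitary interior $Q$-subalgebra of $B$, and $B=\Lambda_j\oplus Z$ as $\Lambda_j$-bimodules. As an $\mathcal O(Q\times Q)$-module, $Z$ is a direct sum of modules induced from subgroups of order less than $|Q|$.

## 3. Two lemmas

A *$(Q,K)$-bimodule* means an $(\mathcal OQ,\mathcal OK)$-bimodule $X$. Its algebra $\operatorname{End}_K(X)$ of right $\mathcal OK$-endomorphisms is an interior $Q$-algebra, and it is primitive exactly when $X$ is indecomposable. For an idempotent $f\in(\mathcal OK)^Q$ (when $Q\le K$) and an $\mathcal OQ$-lattice $W$ we have
$$\operatorname{End}_K(f\mathcal OK)=f\mathcal OKf,\qquad \operatorname{End}_K(W\otimes X)=\operatorname{End}(W)\otimes\operatorname{End}_K(X),$$
where $Q$ acts diagonally on $W\otimes X$.

Call an interior $Q$-algebra $D$ *pure* if $\operatorname{Br}_Q$ kills no nonzero idempotent of $D^Q$. Call $X$ *pure* if $\operatorname{End}_K(X)$ is pure. Equivalently, $\operatorname{End}_K(X')(Q)\ne0$ for every indecomposable summand $X'$ of $X$. So purity passes to direct sums and summands. For $K=1$, Higman's criterion shows that $X$ is pure exactly when all its indecomposable summands have vertex $Q$.

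**Lemma 1.** *Let $W$ be a cap for $Q$, let $S=\operatorname{End}(W)$, and let $D$ be an interior $Q$-algebra.*

* (a) *$(S\otimes D)(Q)\cong D(Q)$.*
* (b) *If $D$ is primitive and $S\otimes D$ is pure, then $S\otimes D$ is primitive. Thus, if a bimodule $X$ is indecomposable and $W\otimes X$ is pure, then $W\otimes X$ is indecomposable.*
* (c) *If $D$ is residually trivial, then every simple $S\otimes D$-module restricts to $Q$ as a direct sum of copies of $\overline W$, and $S\otimes D$ is pure.*

*Proof.* (a) We have $S\otimes D=(1\otimes D)\oplus(S_0\otimes D)$. The second term is a sum of modules induced from proper subgroups of $Q$, so its Brauer quotient is zero.

(b) The algebra $D(Q)$ is local or zero, so it does not contain two nonzero orthogonal idempotents. By (a) and purity, neither does $(S\otimes D)^Q$.

(c) The simple modules are the $W\otimes T$ with $T$ a simple $D$-module. This gives the first claim, and shows that they are pure as $\mathcal OQ$-modules. A nonzero idempotent $f\in(S\otimes D)^Q$ has nonzero image in $\operatorname{End}(N)^Q$ for some simple module $N$. That image is not killed by $\operatorname{Br}_Q$, so neither is $f$. ∎

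In particular $S\otimes\Lambda_j$ is primitive. So it makes no difference whether inertial blocks are defined by an isomorphism or by an embedding, as in [P4, 2.16.1].

**Lemma 2.** *Let $Q$ be a $p$-subgroup of $H\trianglelefteq G$.*

* (a) *Let $j$ be a local primitive idempotent of $(\mathcal OH)^Q$. Then $j\mathcal OG$ is pure both as a $(Q,H)$-bimodule and as a $(Q,G)$-bimodule. Every nonzero $(Q,G)$-summand of $j\mathcal OG$ has a $(Q,H)$-summand isomorphic to $j\mathcal OH$.*
* (b) *Every pure indecomposable $(Q,G)$-summand $X$ of $\mathcal OG$ satisfies $X\mid j\mathcal OG$ for some such $j$.*

*Proof.* (a) Write $j\mathcal OG=\bigoplus_x j\mathcal OHx$, with $x$ running over coset representatives. The $(Q,H)$-bimodule $j\mathcal OHx$ is $j\mathcal OH$ with the action of $H$ twisted by an automorphism, so it is indecomposable and pure. Hence $\operatorname{End}_H(j\mathcal OG)$ is pure, and so is its subalgebra $\operatorname{End}_G(j\mathcal OG)$.

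By Krull–Schmidt, a nonzero $(Q,G)$-summand has a $(Q,H)$-summand isomorphic to some $j\mathcal OHx$. Multiplying that summand on the right by $x^{-1}$ gives one isomorphic to $j\mathcal OH$.

(b) Decompose $1$ into primitive idempotents of $(\mathcal OH)^Q$. By Krull–Schmidt, $X\mid j\mathcal OG$ for one of them. Since $X$ is pure, $\operatorname{Br}_Q(j)\neq0$. ∎

## 4. Descent

**Proposition 3.** *Let $H\trianglelefteq G$, let $b$ be a block of $G$ with defect group $P$ and source idempotent $i$, and put $Q=P\cap H$. Suppose that*
$$i\mathcal OGi\cong\operatorname{End}(V)\otimes\Gamma$$
*as interior $Q$-algebras, where $V$ is a cap for $P$ and $\Gamma$ is a residually trivial interior $Q$-algebra. Let $W_0$ be an indecomposable summand of $\operatorname{Res}^P_QV$ with vertex $Q$.*

*Then some block covered by $b$ has a source idempotent $j\in(\mathcal OH)^Q$ satisfying $(*)$. For every such $j$ there is a residually trivial interior $Q$-algebra $D$ with*
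$$j\mathcal OHj\cong\operatorname{End}(W_0)\otimes D .$$

*Proof.* Identify $i\mathcal OGi$ with $\operatorname{End}(V)\otimes\Gamma$. Decompose $\operatorname{Res}^P_QV$ into indecomposable summands, with projections $w_0,\dots,w_n$ and $w_0V=W_0$. Put $\ell=w_0\otimes1$, so that
$$\ell\mathcal OG\ell=\operatorname{End}(W_0)\otimes\Gamma .$$
By (F1), each term of $i=\sum_s w_s\otimes1$ is either conjugate to $\ell$ in $(i\mathcal OGi)^Q$ or killed by $\operatorname{Br}_Q$. Together with Lemma 1(c), this gives:

* (i) The $(Q,G)$-bimodule $\ell\mathcal OG$ is pure. Every pure indecomposable $(Q,G)$-summand of $i\mathcal OG$ is isomorphic to a summand of $\ell\mathcal OG$.
* (ii) If $M$ is a simple $\mathcal OG$-module, then the $kQ$-module $\ell M$ is a direct sum of copies of $\overline W_0$. Indeed, $\ell M$ is zero or simple over $\ell\mathcal OG\ell$.

By (i) and Lemma 2(b), some local primitive idempotent $j\in(\mathcal OH)^Q$ satisfies $(*)$. Then $jb\ne0$, so $j$ lies in a block covered by $b$. By (F3), the defect groups of that block have order $|Q|$, so $j$ is a source idempotent. Now fix any such $j$.

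*Step 1: the factorisation.* An indecomposable common summand as in $(*)$ is pure by Lemma 2(a), so it is a summand of $\ell\mathcal OG$ by (i). By Lemma 2(a) again, $j\mathcal OH\mid\ell\mathcal OG$ as $(Q,H)$-bimodules. Moreover, (i) and the two parts of Lemma 2 show that $\ell\mathcal OG$ is pure as a $(Q,H)$-bimodule.

Since $\operatorname{End}(W_0)\otimes\Gamma$ acts on $\ell\mathcal OG$ from the left, we have $\ell\mathcal OG\cong W_0\otimes Y$ for a $(\Gamma,\mathcal OG)$-bimodule $Y$. By Krull–Schmidt, $j\mathcal OH\mid W_0\otimes X$ for some indecomposable $(Q,H)$-summand $X$ of $Y$. The bimodule $W_0\otimes X$ is pure, being a summand of $\ell\mathcal OG$. It is therefore indecomposable by Lemma 1(b), so $j\mathcal OH\cong W_0\otimes X$. Taking endomorphism algebras gives
$$j\mathcal OHj\cong\operatorname{End}(W_0)\otimes D,\qquad D=\operatorname{End}_H(X).$$

*Step 2: $D$ is residually trivial.* Let $T$ be a simple $D$-module and let $d$ be the rank of $W_0$. By (F5a) and (F3), there is a simple $\mathcal OGb$-module $M$ such that $W_0\otimes T\mid jM$ as $kQ$-modules.

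We have $jM=\bigoplus_f fM$, where $f$ runs over a primitive decomposition of $jb$ in $(\mathcal OGb)^Q$. Each $f$ is local by Lemma 2(a). Given $f$, choose $g$ as in (F4). Then ${}^gQ\le P\cap H=Q$, so $g$ normalises $Q$, and $({}^gf)\mathcal OG\mid\ell\mathcal OG$ by (i). Applying $-\otimes_{\mathcal OG}M$ gives $g(fM)=({}^gf)M\mid\ell M$. By (ii), $fM$ is a sum of copies of $\overline W_0$ twisted by an automorphism of $Q$.

It follows that every indecomposable $kQ$-summand of $W_0\otimes T$ has vertex $Q$ and dimension $d$. Let $U$ be an indecomposable $kQ$-summand of $T$. Then $W_0\otimes U$ is pure, so it is indecomposable by Lemma 1(b), and therefore has dimension $d$. Hence $\dim U=1$, and $Q$ acts trivially on $T$. ∎

## 5. Recognition

**Proposition 4.** *Let $B=j\mathcal OHj$ be a source algebra of a block with defect group $Q$. Suppose that $B\cong\operatorname{End}(W)\otimes D$ as interior $Q$-algebras, where $W$ is a cap of determinant $1$ and $D$ is residually trivial. Then $D\cong\Lambda_j$ as interior $Q$-algebras.*

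*Proof.* Put $L=Q\rtimes F$ and $\Lambda=\Lambda_j$, with standard basis $\{\hat x:x\in L\}$. Write $B=\Lambda\oplus Z$ as in (F5c). We construct a homomorphism $\sigma:\Lambda\to D$ and show that it is bijective.

*Step 1: construction of $\sigma$.* A simple $B$-module restricts to $Q$ as a sum of copies of $\overline W$. It is also a $\Lambda$-module, so $\overline W$ is $F$-stable. Since $\det W=1$, (F1) shows that $W$ is $F$-stable. Extend $W$ to $L$ by (F2). Put $S'=\operatorname{End}(W^*)$, and let $\rho:L\to S'^\times$ be the dual representation. We obtain a homomorphism of interior $Q$-algebras
$$\Delta:\Lambda\longrightarrow C:=S'\otimes B,\qquad \hat x\longmapsto\rho(x)\otimes\hat x .$$
The group $L$ acts on $C$ by conjugation through $\Delta$.

We have $C\cong\operatorname{End}(W^*\otimes W)\otimes D$, and $W^*\otimes W\cong\mathcal O\oplus S_0$ as in (F1). Projection onto $\mathcal O$ gives an idempotent $e_0\in C^Q$ with
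$$e_0Ce_0\cong D,\qquad \operatorname{Br}_Q(1-e_0)=0 .$$
As $B$ is primitive, so is $D$. Hence $e_0$ is primitive in $C^Q$.

By Lemma 1(a), $C(Q)\cong B(Q)$ is a nonzero local algebra. The resulting homomorphism $C^Q\to C(Q)\to k$ is $F$-invariant and sends $e_0$ to $1$. It singles out an $F$-stable factor $k$ of the semisimple algebra $C^Q/J(C^Q)$. Since $e_0$ is primitive, its image is the identity element of that factor, and so is fixed by $F$.

Averaging over the $p'$-group $F$ shows that $C^L\to(C^Q/J(C^Q))^F$ is surjective. So the image of $e_0$ lifts to an idempotent $e\in C^L$, and $e$ is conjugate to $e_0$ in $C^Q$. We may therefore identify $D$ with $eCe$. As $e$ commutes with $\Delta(\Lambda)$, the map
$$\sigma:\Lambda\longrightarrow D,\qquad a\longmapsto\Delta(a)e$$
is a unitary homomorphism of interior $Q$-algebras, and $D\mid C$ as $\Lambda$-bimodules.

*Step 2: $\sigma$ is injective.* Let $S'_0$ be the trace-zero part of $S'$. There is a decomposition of $\Lambda$-bimodules
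$$C=\Delta(\Lambda)\ \oplus\ (S'_0\otimes1)\Delta(\Lambda)\ \oplus\ (S'\otimes Z).\tag{1}$$
Let $\pi:C\to\Delta(\Lambda)\cong\Lambda$ be the first projection, so that $\pi\sigma(a)=a\,\pi(e)$. Since $\operatorname{Br}_Q$ kills $1-e$, it kills $1-\pi(e)$. Relative traces from proper subgroups act as zero on any $k$-module on which $Q$ acts trivially. Hence $1-\pi(e)$ annihilates every simple $\Lambda$-module. So $\pi(e)$ is a unit and $\sigma$ is injective.

*Step 3: a bound.* For a $kQ$-module $U$, let $m(U)$ be the multiplicity of the trivial module as a direct summand of $U$. It is zero if $U$ is induced from a proper subgroup. We claim that
$$m(D\otimes_\Lambda T_0)\le\dim T_0\qquad\text{for every simple $\Lambda$-module }T_0.\tag{2}$$
Since $D\mid C$, it suffices to apply $-\otimes_\Lambda T_0$ to the three terms of (1).

The first term gives $T_0$. The second gives $S'_0\otimes T_0$, which has $m=0$ by (F1).

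The third gives a summand of $(S'\otimes Z)\otimes_{\mathcal OQ}k$, because $T_0$ is a summand of the semisimple module $\Lambda\otimes_{\mathcal OQ}k=k_\alpha F$. By (F5c), $S'\otimes Z$ is a sum of modules induced from subgroups $R\le Q\times Q$ with $|R|<|Q|$. The functor $-\otimes_{\mathcal OQ}k$ turns such a module into one induced from the first projection of $R$, which is a proper subgroup of $Q$. So $m=0$ here too, and (2) follows.

*Step 4: $\sigma$ is surjective.* Let $T$ be a simple $D$-module. The multiplication map $D\otimes_\Lambda T\to T$ splits over $\mathcal OQ$, by $t\mapsto1\otimes t$. Applying the Morita equivalence $W\otimes-$ and (F5b), we see that it splits over $D$. Thus
$$T\mid D\otimes_\Lambda T.\tag{3}$$
As $Q$ acts trivially on $T$, the $\Lambda$-module $T$ is a $k_\alpha F$-module, hence semisimple. By (3) and Krull–Schmidt, $T\mid D\otimes_\Lambda T_0$ for some simple $\Lambda$-submodule $T_0$ of $T$. Now (2) gives $\dim T=m(T)\le\dim T_0$. So *every simple $D$-module is simple over $\Lambda$*.

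Write $D\otimes_\Lambda T\cong T\oplus T_1$. Then $m(T_1)=0$ by (2). Suppose that $T_1$ has a simple quotient $T'$. By adjunction,
$$\operatorname{Hom}_\Lambda(T,T')\cong\operatorname{Hom}_D(T,T')\oplus\operatorname{Hom}_D(T_1,T').$$
The left side has dimension at most $1$, and the last term is nonzero. So $T'$ is isomorphic to $T$ over $\Lambda$ but not over $D$. By (3), $T'\mid D\otimes_\Lambda T'\cong T\oplus T_1$. Hence $T'\mid T_1$, which contradicts $m(T_1)=0$. Therefore $T_1=0$, that is, $D\otimes_\Lambda T=1\otimes T$.

Finally, let $T_0$ be any simple $\Lambda$-module. If $D\otimes_\Lambda T_0\neq0$, it has a simple quotient $T$, and $T\cong T_0$ over $\Lambda$ by adjunction. So in every case $D\otimes_\Lambda T_0=1\otimes T_0$, which says that
$$\big(D/\sigma(\Lambda)\big)\otimes_\Lambda T_0=0 .$$
Since this holds for all simple $T_0$, Nakayama's lemma gives $D=\sigma(\Lambda)$. ∎

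## 6. Proof of the Theorem

The group $P$, and hence $Q$, acts trivially on the simple $\Lambda_i$-modules. So Proposition 3 applies with $\Gamma=\Lambda_i$. It provides $j$ satisfying $(*)$, and for every such $j$ it gives $j\mathcal OHj\cong\operatorname{End}(W_0)\otimes D$ with $D$ residually trivial.

Let $W$ be the twist of $W_0$ by the linear character $\mu$. Replace $W_0$ by $W$ and multiply the structure map $Q\to D^\times$ by $\mu^{-1}$. The tensor product is unchanged as an interior $Q$-algebra. Also $D$ stays residually trivial, because $\mu$ is trivial modulo $J(\mathcal O)$. Proposition 4 now gives
$$j\mathcal OHj\cong\operatorname{End}(W)\otimes\Lambda_j .$$
The blocks covered by $b$ are $G$-conjugate, so all of them are inertial. ∎

## Appendix. The normalisation

Assume $\det V=1$, as in [P4, 3.9]. If $p$ is odd, then $W=W_0$. Indeed, $\operatorname{Res}^P_QV\otimes W_0^*$ is a summand of the restriction of $V\otimes V^*$, so it is a permutation module for a group of odd order. Its determinant $(\det W_0)^{-\operatorname{rank}V}$ is therefore trivial, and so is $\det W_0$.

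For $p=2$, the following example shows that the isomorphism can fail with $W_0$ in place of $W$.

*A cap for $C_4$.* Let $\omega\in\mathcal O$ be a primitive cube root of unity, and let $U$ have basis $(u_r)_{r\in\mathbb F_3}$. The maps $u_r\mapsto u_{r+1}$ and $u_r\mapsto\omega^ru_r$ generate a group $K$ of order $27$. It is normalised by the matrix
$$\Phi=\pm(\omega-\omega^2)^{-1}(\omega^{rs})_{r,s},$$
which satisfies $\Phi^2u_r=-u_{-r}$. Choose the sign so that $\det\Phi=1$. The algebra $\operatorname{End}(U)$ is a direct factor of $\mathcal OK$, and $\Phi$ has order $4$ on $\overline U$, hence a single Jordan block. So $U$ is a cap for $\langle\Phi\rangle\cong C_4$.

*The groups.* Work in $\langle\Phi\rangle\wr S_3$, with coordinates indexed by $\mathbb F_3$. Let $Q$ be the four-group of triples in $\langle\Phi^2\rangle^3$ with product $1$. With a $3$-cycle it generates a group $A_4$. Let $t=(\Phi,\Phi,\Phi)\tau$, where $\tau$ is the transposition fixing $0$. Put $\Sigma=A_4\rtimes\langle t\rangle$ and $P=Q\rtimes\langle t\rangle$. Let $A$ be the additive group of affine functions $\mathbb F_3\to\mathbb F_3$, on which $\Sigma$ acts through $S_3$, and let $A_0$ be the subgroup of constants. Since $A_4$ centralises $A/A_0$,
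$$H=(K^3\times A_0)\rtimes A_4\quad\text{is normal in}\quad G=(K^3\times A)\rtimes\Sigma .$$

*The block of $G$.* Let $K^3\times A$ act on $U^{\otimes3}$, with $a\in A$ acting as $\omega^{a(0)}$. The character $\theta$ of this representation has stabiliser $P$ in $\Sigma$. Its idempotent $e_\theta$ therefore satisfies
$$e_\theta\mathcal OGe_\theta\cong\operatorname{End}(U^{\otimes3})\otimes\mathcal OP .$$
So a single block $b$ of $G$ lies over $\theta$, and it is nilpotent with defect group $P$.

As a $P$-module, $U^{\otimes3}=V\otimes(U\otimes U)$, where $V$ is the factor at coordinate $0$. This $V$ is a cap of determinant $1$. The group $P$ permutes the basis $u_r\otimes\Phi u_s$ of $U\otimes U$ up to sign, and $u_0\otimes\Phi u_0$ spans a summand of rank one. Twisting $\mathcal OP$ by a linear character gives an isomorphic interior algebra. Hence $b$ has source algebra $\operatorname{End}(V)\otimes\mathcal OP$. Here $W_0=\mathcal Ou_0$ affords a nontrivial character of $Q=P\cap H$, and $W$ is trivial.

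*The block of $H$.* The block covered by $b$ is $\operatorname{End}(U^{\otimes3})\otimes\mathcal OA_4$, which has three simple modules. By the Theorem its source algebra is $\mathcal OA_4$. The group $Q$ acts trivially on every rank-one lattice over $\mathcal OA_4$, and nontrivially on every rank-one lattice over $\operatorname{End}(W_0)\otimes\mathcal OA_4$. So these two interior $Q$-algebras are not isomorphic.
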